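\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vcsp}[1][\Gamma]{\textnormal{\textsc{VCSP}}(#1)}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\cl}{\langle\Gamma\rangle}
\newcommand{\Ops}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Tight Algorithms for Conservative General-Valued CSPs\\ Parameterized by Treewidth}
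\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study valued constraint satisfaction problems (VCSPs) over a fixed finite language $\Gamma$ that contains all unary relations (hard lists). The other cost functions are arbitrary and may mix finite and infinite costs. Let $c_\Gamma$ be the largest number of values on which $\Gamma$ can simulate every relation. We prove that $c_\Gamma$ is the optimal base of the running time parameterized by treewidth.
\begin{enumerate}
\item[(1)] Given a tree decomposition of width $\tw$, every instance can be solved in time $(c_\Gamma)^{\tw}$ times a polynomial in the input size.
\item[(2)] If $c_\Gamma\geq2$, then no smaller base is possible under the Primal Treewidth SETH.
\end{enumerate}
Greilhuber, Marx, Osipov, Piecyk, Rz\k{a}\.zewski, and \v{Z}ivn\'y recently found the optimal base when lists are the only hard constraints. Our theorem removes this restriction and covers soft lists as well. It thus gives the exact base for every problem in the conservative dichotomies of Bulatov and of Kolmogorov and \v{Z}ivn\'y, including minimum cost homomorphism to every fixed relational structure.

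The algorithm is an unconditional polynomial-time Turing reduction to instances with at most $c_\Gamma$ values per variable, on subgraphs of the original primal graph. Its main tools are fractional polymorphisms that act only on tuples of pairwise distinct values. Each of them lets us delete a value from a list after solving polynomially many instances with smaller lists.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \textsc{Valued Constraint Satisfaction Problem}, we assign values from a finite domain $D$ to variables so as to minimize a sum of local costs. A \emph{language} $\Gamma$ is a finite set of cost functions $f\colon D^r\to\mathbb Q\cup\{\infty\}$. An instance of $\vcsp$ is a sum of such functions, each applied to a tuple of variables and multiplied by a positive rational weight. A function with values in $\{0,\infty\}$ is a \emph{relation}, and languages of relations give the classical CSP. Finite-valued languages give problems such as \textsc{Max Cut}. Many basic problems, starting with \textsc{Vertex Cover}, use finite and infinite costs together. Languages with no restriction on the costs are called \emph{general-valued}.

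Every problem $\vcsp$ is polynomial-time solvable or \textsf{NP}-hard~\cite{Bul17,Zhuk20,KO15,KKR17}. Before this was known in general, it was proved for \emph{conservative} languages. Bulatov~\cite{Bul11} treated CSPs in which each variable may be confined to an arbitrary list of values. Kolmogorov and \v{Z}ivn\'y~\cite{KZ13}, building on Takhanov~\cite{Tak10}, treated general-valued languages with arbitrary unary costs. We determine how hard the hard cases of these two theorems are.

\paragraph{Treewidth.}
Two variables are adjacent in the \emph{primal graph} of an instance if they share a constraint. On a tree decomposition of width $\tw$ of this graph, dynamic programming takes time $|D|^{\tw}$ times a polynomial. Lokshtanov, Marx, and Saurabh~\cite{LMS18} began the search for the optimal bases of such running times. For list homomorphism to an undirected graph, the optimal base can be much smaller than $|D|$. It was found by Egri, Marx, and Rz\k{a}\.zewski~\cite{EMR18} for reflexive targets and by Okrasa, Piecyk, and Rz\k{a}\.zewski~\cite{OPR20} for all targets. Esmer et al.~\cite{EFMR24} settled the edge-deletion and vertex-deletion versions.

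Greilhuber et al.~\cite{GMOPRZ26} asked for the optimal base of every \textsf{NP}-hard problem $\vcsp$. They found it for languages consisting of lists and \emph{finite-valued} functions. In those languages every assignment that respects the lists is feasible. Their theorem therefore does not apply to Bulatov's class, to minimum cost homomorphism, or to any other language with a hard constraint linking two variables.

\paragraph{Main result.}
A \emph{hard-list language} is a language containing every nonempty unary relation. We assume nothing about its other functions. The \emph{closure} $\cl$ consists of the functions obtainable from $\Gamma$ by building gadgets and by passing from a function to its set of feasible tuples or its set of optimal tuples (Definition~\ref{def:closure}). Put
\[
c_\Gamma=\max\bigl\{|S| : S\subseteq D,\ \text{every nonempty relation on $S$ belongs to }\cl\bigr\}.
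\]

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a fixed hard-list language.
\begin{enumerate}
\item[(1)] An instance $I$ of $\vcsp$, supplied with a tree decomposition $\mathcal T$ of width $\tw$ of its primal graph, can be solved in time
\[
(c_\Gamma)^{\tw}\cdot(|I|+|\mathcal T|)^{\Oh(1)}.
\]
\item[(2)] Suppose that $c_\Gamma\geq2$ and that tw-SETH holds. Then the base in (1) cannot be lowered to $c_\Gamma-\eps$ for any $\eps>0$. Under pw-SETH, this remains true for path decompositions.
\end{enumerate}
\end{theorem}

The two hypotheses are recalled in Section~\ref{sec:prelim}. Part (2) is a short consequence of the definition of $c_\Gamma$. Part (1) follows from a statement that involves neither treewidth nor any hypothesis.

\begin{theorem}\label{thm:reduction}
For every fixed hard-list language $\Gamma$, there is a deterministic polynomial-time Turing reduction from $\vcsp$ to VCSP instances over a fixed language in which every list has at most $c_\Gamma$ values. The primal graph of each query is a subgraph of the primal graph of the input.
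\end{theorem}

Hence any algorithm for VCSPs with $c_\Gamma$ values, on any class of graphs closed under subgraphs, extends to $\vcsp$ with polynomial overhead. For example, instances with $N$ variables can be solved in time $(c_\Gamma)^N\cdot|I|^{\Oh(1)}$ and polynomial space.

\paragraph{Soft lists.}
In~\cite{KZ13}, a language is called conservative if it contains all unary $\{0,1\}$-valued functions (soft lists). These simulate hard lists, which gives the following.

\begin{corollary}\label{cor:soft}
Theorem~\ref{thm:main} also holds for every general-valued language containing all soft lists. In particular, it determines the optimal base for minimum cost homomorphism to every fixed finite relational structure.
\end{corollary}

\paragraph{Comparison with earlier work.}
The algorithm of~\cite{GMOPRZ26} splits an instance into independent blocks and deletes values by linear programs that inspect the neighborhood of one variable. Hard constraints raise three further difficulties.
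\begin{itemize}
\item \textbf{Feasibility.} A cheaper value is useless if it occurs in no feasible assignment, and deciding this can be \textsf{NP}-hard. So the underlying list CSP must first be solved within the target running time.
\item \textbf{Variables that change together.} Changing one value may force changes far away. Comparing two values can then be an \textsf{NP}-hard problem in its own right (Example~\ref{ex:nested}). Our preprocessing calls the algorithm recursively.
\item \textbf{Mixed lists.} One list may contain hard pairs of values and easy pairs of values, with no value redundant. The variables can then no longer be sorted into blocks.
\end{itemize}

Several ingredients come from earlier work. Classifying pairs of values by the operations acting on them goes back to~\cite{Bul11,Tak10,KZ13}, and Lemma~\ref{lem:valued-swap} plays the role of the block decomposition of~\cite{GMOPRZ26}. Projectivity was linked to treewidth bounds by Okrasa and Rz\k{a}\.zewski~\cite{OR21}. Semiprojections are classical, and their weighted form appears in~\cite{CZ11}. We shrink lists by consistent unary maps, an idea of Mar\'oti~\cite{Mar10}, and we maintain witnesses while adding constraints, as Bulatov and Dalmau do~\cite{BD06}. Lemmas~\ref{lem:linked}--\ref{lem:box} and the use of strands adapt the rectangularity arguments of Bulatov~\cite{Bul11,Bul16} and Barto~\cite{Bar11}; see also~\cite{BK12}. Those papers assume a tractable language, so we prove the versions we need. The main new steps are the deletion rules in Lemmas~\ref{lem:semiprojection}, \ref{lem:semilattice}, \ref{lem:balanced}, and~\ref{lem:unbalanced}.

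We do not answer the question of~\cite{GMOPRZ26} for languages without lists, since our induction needs the freedom to delete any value from any list. The degree of our polynomial factors depends on $\Gamma$, and we use the known polynomial-time algorithms for tractable languages as a black box.

\paragraph{Article structure.}
Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} states the results we cite. Section~\ref{sec:exchanges} sets up a case distinction that is used twice: for feasibility in Section~\ref{sec:csp}, and for optimization in Section~\ref{sec:vcsp}.

\section{Technical Overview}\label{sec:overview}

We begin with an example in which infinite costs change the answer.

\begin{example}\label{ex:nested}
Let $D=\{0,1,*\}$. Let $\Gamma$ consist of all hard and soft lists, the relation ``if $x=*$, then $y=*$'', and the function
\[
\begin{array}{c|ccc}
f&0&1&*\\\hline
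0&1&0&\infty\\
1&0&1&\infty\\
{*}&\infty&\infty&0
\end{array}.
\]
On $\{0,1\}$ this is \textsc{Max Cut}. No two values differ only by unary costs, so the finite-valued result for soft lists~\cite{GMOPRZ26} would suggest base $3$.

However, each connected component of the $f$-constraints is either entirely Boolean or entirely $*$. We can find the best Boolean assignment of each component with base $2$. A minimum cut computation then decides which components receive $*$. Thus one of $0$ and $1$ can be deleted at each variable, but finding out which requires solving \textsc{Max Cut}.
\end{example}

\paragraph{Exchanges.}
We work with the operations that occur in fractional polymorphisms of $\Gamma$. A set of values is \emph{projective} if all these operations are projections on it, and $c_\Gamma$ is the largest size of a projective set. The proof is an induction on the family of lists allowed in the instance. There are constantly many such families, so each step may make polynomially many recursive calls.

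After some preparation, there are four cases. If all lists are projective, we use dynamic programming. If no list contains a projective pair, the instance is tractable. In the third case it splits into two independent parts. In the remaining case there is an \emph{exchange}. This is a randomized way of turning $n\geq3$ assignments into $n$ new ones without increasing their expected total cost. It changes a variable only if the $n$ assignments give it pairwise distinct values. In Example~\ref{ex:nested}, an exchange turns the values $(0,1,*)$ into $(1,0,*)$.

\subsection{Feasibility}

For feasibility, the preparation removes pairs of values that carry a semilattice operation. Such an operation turns each list into a digraph. We test an instance with smaller lists, obtained from the sink components of these digraphs. If the test fails, we pass to a minimal failing set of variables and show that some sink component can be deleted.

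To use an exchange, we add the constraints one at a time and store a solution for every feasible pair of values. A new constraint requires us to extend partial assignments. From the stored solutions we build a map that sends solutions to solutions, fixes the partial assignment, and is not injective on the lists we want to shrink. It then suffices to search in its image.

\subsection{Optimization}

Once feasibility is solved, we may assume that every value in every list is used by a feasible assignment. We may also assume that it is the unique minimum of some unary function in $\cl$. Consider an exchange that acts on values $b_1,\dots,b_n$ of a variable $u$.

The exchange is \emph{balanced} if it preserves the expected number of copies of each $b_i$. In this case we find two values of $u$ and a set $W$ of variables tied to them. We prove that the difference between the optimal costs of the two values does not depend on the assignment outside $W$. So we fix that assignment and compare the two values recursively.

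A typical \emph{unbalanced} exchange sends $(a,b,o)$ to $(o,o,o)$. It says that $a$ and $b$ cannot both be better than $o$, but not which of them is dispensable. We find a minimal set of variables on which the exchange can act, and show that all of them move in step with $u$. This gives an inequality for each constraint separately. The sum of these inequalities identifies a value to delete.

\section{Preliminaries}\label{sec:prelim}

\paragraph{VCSPs.}
We write $[n]=\{1,\dots,n\}$. For a cost function $f$, let $\dom f$ be the set of tuples of finite cost, and let $\argmin f\subseteq\dom f$ be the set of tuples of minimum cost. We identify a relation with its set of feasible tuples. The restriction of a tuple $x$ to a set $W$ of coordinates is $x_W$, and $\pr_W R=\{x_W:x\in R\}$. A relation $R\subseteq\prod_iB_i$ is \emph{subdirect} if $\pr_iR=B_i$ for all $i$.

An instance has variable set $V$, total cost function $F$, and feasible set $\RR=\dom F$. The \emph{list} $L_v$ is the intersection of the unary relations imposed on $v$. An instance with an empty list is rejected at once. To \emph{solve} an instance means to return a feasible assignment of minimum cost or to report that none exists. With hard lists, binary search and self-reduction make this equivalent to the decision version, on the same primal graph.

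\begin{definition}[Closure]\label{def:closure}
The set $\cl$ is the smallest set of cost functions that contains $\Gamma$ and the equality relation and is closed under the following operations:
\begin{enumerate}
\item forming a sum of functions, applied to arbitrary tuples of variables, with positive rational weights;
\item minimizing over some variables, and adding a rational constant;
\item passing from $f$ to the relation $\dom f$ or to the relation $\argmin f$.
\end{enumerate}
\end{definition}

\paragraph{Fractional polymorphisms.}
Operations on $D$ act on tuples coordinatewise. An $n$-ary \emph{fractional polymorphism} of $\Gamma$ is a probability distribution $\omega$ on operations $t\colon D^n\to D$ such that
\begin{equation}\label{eq:fpol}
\E_{t\sim\omega}f\bigl(t(x^1,\dots,x^n)\bigr)\leq\frac1n\sum_{j=1}^nf(x^j)
\qquad\text{for all }f\in\Gamma\text{ and }x^1,\dots,x^n\in\dom f.
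\end{equation}
This is a finite rational linear system, so we may take the probabilities to be rational. Each operation in Definition~\ref{def:closure} preserves~\eqref{eq:fpol}, so the inequality holds for all $f\in\cl$. Let $\Ops=\Ops(\Gamma)$ be the set of operations that have positive probability in some fractional polymorphism.

\begin{theorem}[{\cite[Section~2.2]{TZ17} and~\cite{Gei68,BKKR69}}]\label{thm:galois}
The set $\Ops$ contains the projections and is closed under composition. A nonempty relation belongs to $\cl$ if and only if it is closed under all operations of $\Ops$.
\end{theorem}

More precisely, Thapper and \v{Z}ivn\'y~\cite{TZ17} show that $\Ops$ consists of the operations preserving $\dom f$ for all $f\in\Gamma$ and $\argmin F$ for all instances. The Galois correspondence between operations and relations~\cite{Gei68,BKKR69} then gives the second sentence.

A set $S\subseteq D$ is \emph{projective} if the restriction of each $t\in\Ops$ to $S$ is a projection. Only projections preserve all relations on $S$. So, by Theorem~\ref{thm:galois}, $c_\Gamma$ is the largest size of a projective set.

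We say that an algebra \emph{has a trivial factor} if one of its subalgebras maps homomorphically onto a two-element algebra whose operations are projections. The tractable side of the VCSP dichotomy reads as follows.

\begin{theorem}[\cite{KO15,KKR17,Bul17,Zhuk20}]\label{thm:dichotomy}
Let $\Delta$ be a language over a finite set $E$ that contains all one-element unary relations. If the algebra $(E,\Ops(\Delta))$ has no trivial factor, then $\vcsp[\Delta]$ is solvable in polynomial time.
\end{theorem}

\paragraph{Lists.}
From now on, $\Gamma$ is a fixed hard-list language. Every $t\in\Ops$ preserves all subsets of $D$, so it is \emph{conservative}: it always returns one of its arguments.

A \emph{valued instance} is an instance of $\vcsp$. A \emph{crisp instance} uses only relations from $\cl$ whose arity is at most the largest arity in $\Gamma$. There are finitely many such relations. For a crisp instance $I$ and $W\subseteq V$, we obtain the crisp instance $I[W]$ by restricting every constraint to the lists and then projecting it onto its variables in $W$.

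We call a class of instances \emph{reducible} if it can be solved in polynomial time with the following oracle. The oracle solves crisp and valued instances in which all lists are projective and whose primal graph is a subgraph of that of the input. Our goal is to show that all valued instances are reducible.

A \emph{family} is a set $\LL$ of nonempty subsets of $D$ that is closed under taking nonempty subsets. Its two-element members are its \emph{pairs}. An \emph{$\LL$-instance} has all its lists in $\LL$. If $L^*$ is an inclusion-maximal member of $\LL$, then $\LL-L^*:=\LL\setminus\{L^*\}$ is again a family, and it contains every nonempty proper subset of every member of $\LL$. Finite objects that depend only on $\Gamma$ and $\LL$ are built into our algorithms.

\begin{lemma}\label{lem:tractable}
If $\LL$ has no projective pair, then crisp and valued $\LL$-instances are solvable in polynomial time.
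\end{lemma}
\begin{proof}
No algebra $(L,\Ops)$ with $L\in\LL$ has a trivial factor. Otherwise, two values with different images would form a projective pair, because the operations are conservative.

Let $E=\prod_{L\in\LL}L$. Then $(E,\Ops)$ has no trivial factor either. Indeed, suppose that a subalgebra of a product $E_1\times E_2$ maps onto a two-element algebra of projections. Either the map depends only on the first coordinate, or it is onto on the elements with some fixed first coordinate. These elements form a subalgebra, since $t(a,\dots,a)=a$ for all $t\in\Ops$. So $E_1$ or $E_2$ has a trivial factor, and induction applies.

Now let each variable $v$ range over $E$, and let the constraints read only its coordinate indexed by $L_v$. This is an equivalent instance over a fixed language $\Delta$ on $E$, to which we add all one-element unary relations. Each fractional polymorphism of $\Gamma$, acting coordinatewise, is one of $\Delta$. Hence $(E,\Ops(\Delta))$ has no trivial factor, and Theorem~\ref{thm:dichotomy} applies.
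\end{proof}

\paragraph{Treewidth and pathwidth.}
We use the same hypotheses as~\cite{GMOPRZ26}, where their current status is discussed.

\begin{hypothesis}[tw-SETH and pw-SETH~\cite{IY15,LamPW,LamTW}]
For no $\eps>0$ can \textsc{3-Sat} be decided in time $(2-\eps)^{k}$ times a polynomial in the input size, given a tree decomposition (for pw-SETH, a path decomposition) of width $k$ of the primal graph.
\end{hypothesis}

\section{Swaps and Exchanges}\label{sec:exchanges}

Let $\FF$ be either $\cl$ or the set of relations in $\cl$. Let $P$ be a projective pair. For $t\in\Ops$, let $\xi(t)$ be the coordinate onto which $t$ projects on $P$. A \emph{$P$-pair} is a two-element set on which every $t\in\Ops$ is the projection onto coordinate $\xi(t)$.

\begin{definition}[Swap property]\label{def:swap}
We say that $\FF$ has the \emph{swap property} on $\LL$ if the following holds for every projective pair $P\in\LL$. Let $f\in\FF$ and $x,y\in\dom f$, with $\{x_i,y_i\}\in\LL$ for all $i$. Obtain $x',y'$ from $x,y$ by swapping $x_i$ and $y_i$ whenever they form a $P$-pair. Then $f(x')+f(y')=f(x)+f(y)$.
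\end{definition}

\begin{definition}[Exchange]\label{def:exchange}
An \emph{exchange} for $\FF$ on $\LL$ is a tuple $(\omega_1,\dots,\omega_n)$, with $n\geq3$, of rational probability distributions on conservative $n$-ary operations such that:
\begin{enumerate}
\item[(E1)] If $t$ is in the support of $\omega_j$, and $\{a_1,\dots,a_n\}\in\LL$ has fewer than $n$ elements, then $t(a_1,\dots,a_n)=a_j$.
\item[(E2)] If $f\in\FF$ and $x^1,\dots,x^n\in\dom f$, with $\{x^1_i,\dots,x^n_i\}\in\LL$ for all $i$, then
\[
\sum_{j=1}^n\ \E_{t\sim\omega_j}f\bigl(t(x^1,\dots,x^n)\bigr)\leq\sum_{j=1}^nf(x^j).
\]
\end{enumerate}
The exchange is \emph{active on $L$} if $t(b_1,\dots,b_n)\neq b_j$ for some distinct $b_1,\dots,b_n\in L$, some $j$, and some $t$ in the support of $\omega_j$.
\end{definition}

\begin{lemma}\label{lem:cases}
If $\FF$ has the swap property on $\LL$, then one of the following holds.
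\begin{enumerate}
\item[(a)] All members of $\LL$ are projective.
\item[(b)] $\LL$ has no projective pair.
\item[(c)] For some projective pair $P\in\LL$, the family $\LL$ is the union of two proper subfamilies $\LL_1,\LL_2$ such that all pairs of $\LL_1$, and no pairs of $\LL_2$, are $P$-pairs.
\item[(d)] Some exchange for $\FF$ on $\LL$ is active on a maximal member of $\LL$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (a), (b), and (c) fail, and fix a projective pair $P\in\LL$. Color the $P$-pairs red and all other two-element sets blue. An exchange that is active on a set is active on its supersets, so it suffices to find one that is active on any member of $\LL$.

Suppose first that $\LL$ has a blue pair. Since (c) fails, some member contains pairs of both colors. It then contains a triangle with both colors. Name its elements $a,b,c$ so that $\{a,c\}$ and $\{b,c\}$ have the same color. Define two involutions of $D^3$. The map $\alpha$ swaps the first two entries if they form a pair with the color of $\{a,b\}$. The map $\beta$ swaps the last two entries if they form a pair of the other color.

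Swapping the blue pairs of two tuples amounts to swapping the red pairs and then interchanging the tuples. So, by the swap property, both maps preserve the total cost of three tuples as in (E2). Let $\gamma$ apply $\alpha,\beta,\alpha,\beta$ in this order. On triples over a fixed two-element set, one of $\alpha,\beta$ is the identity, and hence so is $\gamma$. On the other hand,
\[
(a,b,c)\xrightarrow{\alpha}(b,a,c)\xrightarrow{\beta}(b,c,a)\xrightarrow{\alpha}(b,c,a)\xrightarrow{\beta}(b,a,c).
\]
Concentrating $\omega_j$ on the $j$th component of $\gamma$ gives the required exchange.

Now suppose that all pairs of $\LL$ are red. Let $B$ be a smallest member that is not projective, and let $n=|B|\geq3$. On every smaller member, each $t\in\Ops$ is the projection onto $\xi(t)$. Some $t\in\Ops$ differs from this projection on a tuple over $B$, and this tuple must use all of $B$. After identifying arguments, $t$ is $n$-ary and $t(b_1,\dots,b_n)\neq b_{\xi(t)}$, where $B=\{b_1,\dots,b_n\}$.

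Take a fractional polymorphism with $t$ in its support and average it over all permutations of the arguments. In the resulting fractional polymorphism $\omega$, the coordinate $\xi$ is uniformly distributed. Let $\omega_j$ be $\omega$ conditioned on $\xi=j$. Then (E1) holds by the choice of $n$, (E2) is $n$ times~\eqref{eq:fpol}, and the exchange is active on $B$.
\end{proof}

\section{CSP over Hard-List Languages}\label{sec:csp}

\begin{theorem}\label{thm:crisp}
Crisp instances are reducible.
\end{theorem}

The proof is an induction on the family of lists. We first give two ways of making an induction step.

\subsection{Using an Exchange}

\begin{lemma}\label{lem:semiprojection}
Suppose that an exchange on $\LL$ for the relations in $\cl$ is active on a maximal member $L^*$. If crisp $(\LL-L^*)$-instances are reducible, then so are crisp $\LL$-instances.
\end{lemma}
\begin{proof}
Take an operation $t$ and distinct values $b_1,\dots,b_n\in L^*$ witnessing activity. Reorder the arguments so that $t$ returns its first argument in the situation of (E1), and $t(b_1,\dots,b_n)=b_2$.

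Let $\RR_k$ be the set of assignments that respect the lists and the first $k$ constraints. By (E2), it is closed under $t$. For $k=0,1,\dots$ we compute \emph{witnesses}: for every assignment to at most two variables, an extension in $\RR_k$ if there is one. This is trivial for $k=0$. To pass from $k$ to $k+1$, we try all tuples of the next constraint. It thus suffices to solve the following problem. Given the witnesses for $\RR_k$ and a list-respecting assignment $\alpha$ to a set $X=\{w_1,\dots,w_m\}$ with $m\geq1$, find an extension of $\alpha$ in $\RR_k$ if there is one.

Consider a variable $u\notin X$ with $L_u=L^*$. Call it \emph{blocked} if, for some $w\in X$ and $j\in[n]$, no member of $\RR_k$ has value $\alpha_w$ at $w$ and value $b_j$ at $u$. In this case no extension of $\alpha$ uses $b_j$ at $u$. If $u$ is not blocked, let $z^{w,j}$ be a witness with these two values, and put
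\begin{align*}
g_w(x,y)&=t(x,y,z^{w,3},\dots,z^{w,n}),\\
p^u(x)&=g_{w_1}\bigl(x,g_{w_2}\bigl(x,\dots g_{w_m}(x,z^{w_1,2})\dots\bigr)\bigr).
\end{align*}
The map $p^u$ sends $\RR_k$ into itself, and it acts on each coordinate $v$ by a map $L_v\to L_v$. We need two properties.

First, $p^u$ fixes the value $\alpha_w$ at each $w\in X$. At this coordinate, $g_w(\alpha_w,d)=\alpha_w$ for every $d\in L_w$, because the first and third arguments of $t$ are equal. All applications of $t$ further out then have $\alpha_w$ as their first two arguments, so they return $\alpha_w$ too.

Second, $p^u$ is not injective at $u$. At this coordinate, every $g_w$ satisfies $g_w(b_1,b_2)=g_w(b_2,b_2)=b_2$. Hence $p^u$ sends both $b_1$ and $b_2$ to $b_2$.

Let $p$ be the composition of the maps $p^u$ over all unblocked $u$. It sends extensions of $\alpha$ in $\RR_k$ to extensions of $\alpha$ in $\RR_k$. At each unblocked $u$ it is not injective, so its image there is a proper subset of $L^*$. Restrict each unblocked variable to this image, delete the excluded value at each blocked variable, and fix $X$ to $\alpha$. The resulting $(\LL-L^*)$-instance has a solution exactly when $\alpha$ has an extension.
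\end{proof}

\subsection{Semilattice Pairs}

A \emph{semilattice pair} is a pair on which some binary $g\in\Ops$ is commutative. Fix such a pair and such an operation, and write $x\cdot y=g(x,g(y,x))$. On every two-element set, this operation is commutative or is the first projection. On the fixed pair it is commutative. Therefore
\[
x\cdot x=x,\qquad x\cdot(x\cdot y)=(x\cdot y)\cdot x=x\cdot y.
\]
In this subsection, \emph{algebra} means a finite algebra obtained from $(D,\cdot)$ by products, subalgebras, and quotients. All of them satisfy these identities. An algebra is \emph{simple} if it has at least two elements and every homomorphism from it is injective or constant.

Write $x\to y$ if $x\cdot y=y$. This implies $y\cdot x=y$, so $x\to y\to x$ forces $x=y$. Also, $x\to x\cdot z$ for all $z$. An \emph{ideal} is a nonempty subset that no arc leaves. Equivalently, it is closed under all maps $x\mapsto x\cdot z$. Surjective homomorphisms map ideals to ideals.

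An algebra is \emph{connected} if it has no proper ideal, that is, if its digraph is strongly connected. Products and quotients of connected algebras are connected. The minimal ideals of an algebra are its \emph{sinks}. They are pairwise disjoint connected subalgebras, and every element has a path to one of them.

\paragraph{Products of connected algebras.}
A subdirect relation $R\subseteq A\times B$ is \emph{linked} if it is connected as a bipartite graph.

\begin{lemma}\label{lem:linked}
Let $A,B$ be connected, and let $R\neq A\times B$ be a subdirect subalgebra of $A\times B$. Then there are homomorphisms $\varphi$ of $A$ and $\psi$ of $B$ onto the same simple algebra such that $\varphi(a)=\psi(b)$ for all $(a,b)\in R$. In particular, if $B$ is simple, then $R$ is the graph of a map $A\to B$.
\end{lemma}
\begin{proof}
If $R$ is not linked, its components define a common quotient of $A$ and $B$ with at least two elements. We compose with a map onto a simple quotient. It remains to show that every linked subdirect subalgebra $R$ of a product of two connected algebras is the full product. We do so in three steps.

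\emph{Suppose that some $a\in A$ is adjacent to all of $B$.} Let $a\to a'$, let $(a',b)\in R$, and let $b\to b'$. Then $(a,b')\cdot(a',b)=(a',b')$ lies in $R$. So the neighbors of $a'$ form an ideal, and $a'$ is also adjacent to all of $B$. Since $A$ is connected, $R$ is full.

\emph{Suppose that any two elements of $A$ have a common neighbor.} Assume inductively that any $j\geq2$ elements have one, and fix $a_1,\dots,a_{j-1}\in A$. The pairs $(x,y)$ for which $x,y,a_1,\dots,a_{j-1}$ have a common neighbor form a reflexive subalgebra of $A^2$. In it, $a_1$ is adjacent to everything, so it is full by the first step. Thus any $j+1$ elements have a common neighbor. Eventually some $b\in B$ is adjacent to all of $A$, and $R$ is full by the first step with the sides interchanged.

\emph{Suppose that $R$ is linked.} Let $T\subseteq A^2$ be the relation of having a common neighbor. Its compositional powers are reflexive symmetric subalgebras, and $T^{2^k}=A^2$ for some $k$. By the second step, if $T^{2^i}$ is full and $i\geq1$, then so is $T^{2^{i-1}}$. Hence $T$ is full, and then so is $R$.
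\end{proof}

\begin{lemma}\label{lem:skew}
A homomorphism from a product of connected algebras onto a simple algebra depends on only one factor.
\end{lemma}
\begin{proof}
It suffices to treat $\varphi\colon A\times B\to C$. Apply Lemma~\ref{lem:linked} to $\{(a,\varphi(a,b)):a\in A,\,b\in B\}$. Either $\varphi$ depends only on $a$, or $\varphi(a,\cdot)$ is onto for every $a$. In the latter case, let $a\to a'$ and $b\in B$. Put $q=\varphi(a,b)$ and $q'=\varphi(a',b)$, so that $q\to q'$. Choose $b'$ with $\varphi(a',b')=q$. Applying $\varphi$ to
\[
(a,b)\cdot(a',b')=(a',b)\cdot(a',b')
\]
gives $q=q'\cdot q=q'$. Since $A$ is connected, $\varphi$ depends only on $b$.
\end{proof}

For each connected $B\subseteq D$ with $|B|\geq2$, fix a homomorphism $\pi_B$ of $B$ onto a simple algebra. For two such sets, a subdirect subalgebra of $B\times B'$ is \emph{matching} if its image under $(\pi_B,\pi_{B'})$ is the graph of a bijection. This bijection is then an isomorphism.

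\begin{lemma}\label{lem:product}
Let $B_1,\dots,B_k\subseteq D$ be connected, and let $R$ be a subdirect subalgebra of $\prod_iB_i$. Call $i$ and $j$ equivalent if $i=j$ or $\pr_{\{i,j\}}R$ is matching. Then $R$ is connected, and it is the product of its projections onto the equivalence classes.
\end{lemma}
\begin{proof}
We may ignore the coordinates with $|B_i|=1$. Let $W$ be a class and let $R_W=\pr_WR$. The maps $x\mapsto\pi_{B_i}(x_i)$ for $i\in W$ agree on $R_W$ up to isomorphism. Let $\pi$ be one of them. If $\pi(x)\to\pi(y)$ and $\pi(x)\neq\pi(y)$, then $x_i\cdot y_i\neq x_i$ for all $i\in W$. By conservativity, $x\to y$. Any two elements of $\pi(R_W)$, equal or not, are joined by a nonempty directed walk without loops. Lifting this walk shows that $R_W$ is connected.

Next, every homomorphism $\psi$ of $R_W$ onto a simple algebra equals $\pi$ up to isomorphism. Otherwise, by Lemma~\ref{lem:linked}, the map $(\pi,\psi)$ is onto the product of the two simple algebras. So we can choose $x,y$ such that $\pi(x)\to\pi(y)$ and $\psi(y)\to\psi(x)$, where neither arc is a loop. Then $x\to y$, and hence also $\psi(x)\to\psi(y)$. This is a contradiction.

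Now add the classes one at a time. Suppose that the projection of $R$ onto $W_1\cup\dots\cup W_m$ is the product $A=R_{W_1}\times\dots\times R_{W_m}$, and let $W$ be another class. If the projection of $R$ into $A\times R_W$ is not full, Lemma~\ref{lem:linked} gives homomorphisms of $A$ and $R_W$ onto a simple algebra that agree on $R$. By Lemma~\ref{lem:skew}, the first depends only on one factor $R_{W_i}$. By the preceding paragraph, the coordinates of $W_i$ and $W$ are then equivalent, a contradiction.
\end{proof}

\begin{lemma}\label{lem:box}
Let $R$ be a subdirect subalgebra of $\prod_vL_v$, where $L_v\subseteq D$. Let $B_v$ be a sink of $L_v$ for each $v$, and suppose that $R'=R\cap\prod_vB_v$ is nonempty. Then $R'$ is subdirect in $\prod_vB_v$, and for every set $W$ of coordinates,
\[
\pr_WR'=\pr_WR\cap\prod_{v\in W}B_v.
\]
\end{lemma}
\begin{proof}
The set $R'$ is an ideal of $R$. So $\pr_vR'$ is an ideal of $L_v$ contained in $B_v$, and it equals $B_v$. The right-hand side is therefore subdirect in $\prod_{v\in W}B_v$, and it is connected by Lemma~\ref{lem:product}. The left-hand side is an ideal of it.
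\end{proof}

\paragraph{Deleting a sink.}
We can now make the induction step for semilattice pairs.

\begin{lemma}\label{lem:semilattice}
Let $L^*$ be a maximal member of $\LL$ that contains a semilattice pair. If crisp $(\LL-L^*)$-instances are reducible, then so are crisp $\LL$-instances.
\end{lemma}
\begin{proof}
We use the operation $\cdot$ for this pair. Given an instance $I$, we find either a solution or a value in some list that no solution uses. We delete that value and repeat.

Identify repeated variables within each constraint, regard each list as a constraint, and restrict all relations to the lists. We may assume that every relation is subdirect in the product of the lists, since otherwise there is a value to delete.

\medskip\noindent\emph{Strands.}
Form a graph whose vertices are the pairs $(v,B)$ in which $B$ is a sink of $L_v$ with $|B|\geq2$. Join $(u,B)$ and $(v,B')$ if some constraint has a projection $R_{uv}$ onto $u,v$ for which $R_{uv}\cap(B\times B')$ is matching. The components of this graph are the \emph{strands}.

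For such an edge, $(b,d)\in R_{uv}$ and $b\in B$ imply $d\in B'$. To see this, choose $(a,a')\in R_{uv}\cap(B\times B')$ such that $\pi_B(a)\to\pi_B(b)$ is not a loop. If $d\notin B'$, then $a'\cdot d=a'$, because $B'$ is an ideal. So $(a,a')\cdot(b,d)=(b,a')$ lies in $R_{uv}$. Together with $(a,a')$, this contradicts the matching property.

Let $\Sigma$ be a strand with variable set $V_\Sigma$. A \emph{solution of $\Sigma$} is a solution $\sigma$ of $I[V_\Sigma]$ with $\sigma_v\in B'$ for all $(v,B')\in\Sigma$. Let $(u,B)\in\Sigma$ and $b\in B$. Follow a spanning tree of $\Sigma$ from $(u,B)$. In any solution of $I[V_\Sigma]$ with value $b$ at $u$, and for each $(v,B')\in\Sigma$, the value of $v$ must lie in a known fiber of $\pi_{B'}$. These fibers are proper subsets of the lists, so one recursive call finds such a solution if it exists. If it does not, we delete $b$ from $L_u$. We may therefore assume that every such $b$ occurs in a solution of its strand.

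\medskip\noindent\emph{Replacement.}
Obtain $L'_v$ from $L_v$ by removing each element that lies in no sink but has an arc into a sink. Suppose that one solution has been chosen for every strand. For a partial assignment $x$, define $\hat x$ as follows. If $x_v$ lies in a sink $B$ with $|B|\geq2$, then $\hat x_v$ is the value of $v$ in the solution chosen for the strand of $(v,B)$. Otherwise $\hat x_v=x_v$. We claim that, for every projection $R$ of a constraint,
\begin{equation}\label{eq:replace}
x\in R\cap\prod_vL'_v\quad\Longrightarrow\quad\hat x\in R.
\end{equation}

Let $U$ be the set of coordinates at which $x$ lies in a sink. Since $R$ is subdirect, we can multiply $x$ on the right by tuples of $R$ until every coordinate $v$ lies in a sink $B_v$. For $v\in U$, this is the sink containing $x_v$. Let $R'=R\cap\prod_vB_v$. By Lemma~\ref{lem:box}, $x_U\in\pr_UR'$.

Apply Lemma~\ref{lem:product} to $\pr_UR'$, and let $W$ be a class of coordinates with sinks of size at least two. By Lemma~\ref{lem:box}, the pairs $(v,B_v)$ with $v\in W$ are pairwise adjacent, so they lie in one strand. Hence $\hat x_W\in\pr_WR\cap\prod_{v\in W}B_v=\pr_WR'$. It follows that $\hat x_U\in\pr_UR'$, and that there is a directed path from $x_U$ to $\hat x_U$ in $\pr_UR'$.

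Extend the vertices of this path to tuples of $R'$, and multiply $x$ on the right by them in order. On $U$, the result is $\hat x_U$. Outside $U$ nothing changes, because there $x_v$ has no arc into a sink. This proves~\eqref{eq:replace}.

\medskip\noindent\emph{The test.}
Fix one solution for every strand. Let $T_v$ be the image of $L'_v$ under the resulting replacement. It contains exactly one element of each sink of $L_v$. If $L_v=L^*$, then $L_v$ has an arc that is not a loop. So it has an element outside all sinks or a sink of size at least two, and in both cases $T_v\subsetneq L_v$. Thus all lists $T_v$ lie in $\LL-L^*$.

Call $W\subseteq V$ \emph{good} if, for every $u\in W$ and every sink $B$ of $L_u$, the instance $I[W]$ has a solution that respects the lists $T_v$ and maps $u$ into $B$. This can be tested by recursive calls. If $V$ is good, we have found a solution of $I$. Otherwise, remove variables greedily to reach a set $W$ that is not good, while $W\setminus\{u\}$ is good for all $u\in W$. Let $u$ and $B$ witness that $W$ is not good. We show that no solution of $I$ maps $u$ into $B$, so that $B$ can be deleted from $L_u$.

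Put $W'=W\setminus\{u\}$. Call an assignment $y$ to $W'$ \emph{admissible} if every constraint has a tuple that agrees with $y$ and, when the constraint involves $u$, maps $u$ into $B$. Different constraints may use different elements of $B$. A solution of $I$ mapping $u$ into $B$ would give an admissible assignment. Suppose that one exists, and choose an admissible $y$ with as many values in sinks as possible.

Assume that $y_v\notin L'_v$ for some $v\in W'$. Then $y_v\to d$ for some $d$ in a sink of $L_v$. As $W'$ is good, some solution of $I[W']$ within the lists $T$ maps $v$ into this sink. If the sink has at least two elements, apply~\eqref{eq:replace} to that solution, choosing a strand solution that has value $d$ at $v$. In either case we obtain a solution $z$ of $I[W']$ with $z_v=d$. Since $B$ is an ideal, $y\cdot z$ is admissible. It has more values in sinks than $y$, a contradiction.

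So $y$ respects the lists $L'_v$. Apply~\eqref{eq:replace}, with the fixed strand solutions, to the projections onto $W$ of the tuples witnessing admissibility. All values used for $u$ are replaced by the single element of $B\cap T_u$. Together with $\hat y$, this element gives a solution of $I[W]$ that respects the lists $T_v$ and maps $u$ into $B$. This contradicts the choice of $u$ and $B$.
\end{proof}

\subsection{The Algorithm}

\begin{lemma}\label{lem:crisp-swap}
If $\LL$ has no semilattice pair, then the relations in $\cl$ have the swap property on $\LL$.
\end{lemma}
\begin{proof}
By assumption, every binary operation in $\Ops$ is a projection on each pair of $\LL$. Let $P\in\LL$ be a projective pair, and let $P'\in\LL$ be a pair that is not a $P$-pair. There are $t\in\Ops$ and a tuple $a$ over $P'$ with $t(a)\neq a_{\xi(t)}$. Substitute $x$ for the arguments of $t$ at which $a$ has the value $a_{\xi(t)}$, and $y$ for the others. This gives a binary operation that is the first projection on $P$-pairs and the second projection on $P'$.

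If $g$ and $g'$ are the first projection on $P$-pairs, then so is $g(g'(x,y),y)$. This operation is the second projection wherever $g$ or $g'$ is. Hence a single $g\in\Ops$ is the first projection on $P$-pairs and the second projection on all other pairs of $\LL$. In Definition~\ref{def:swap}, we have $x'=g(y,x)$ and $y'=g(x,y)$. So both tuples lie in the relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crisp}]
We show by induction on $|\LL|$ that crisp $\LL$-instances are reducible. If $\LL$ has a semilattice pair, use Lemma~\ref{lem:semilattice}. Otherwise, Lemmas~\ref{lem:crisp-swap} and~\ref{lem:cases} give four cases. Case (a) is one oracle call, case (b) is Lemma~\ref{lem:tractable}, and case (d) is Lemma~\ref{lem:semiprojection}.

In case (c), let $V_1$ be the set of variables with lists in $\LL_1$, and let $V_2=V\setminus V_1$. Swapping the $P$-pairs of two list-respecting tuples swaps exactly their parts in $V_1$. So every relation, restricted to the lists, is the product of its projections onto $V_1$ and $V_2$. We solve $I[V_1]$ and $I[V_2]$ by induction.
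\end{proof}

\section{VCSP over Hard-List Languages}\label{sec:vcsp}

\subsection{The Algorithm}

By Theorem~\ref{thm:crisp}, we can find a feasible extension of any partial assignment to a valued instance, if one exists. In particular, we can \emph{prune} the instance, that is, delete values until $L_v=\pr_v\RR$ for all $v$. A value in $L_u$ is \emph{removable} if some optimal assignment does not use it at $u$.

For the induction step, we choose a maximal member $L^*$ of $\LL$ and show how to find a removable value at any variable $u$ with $L_u=L^*$ in a pruned instance. Deleting it, pruning again, and repeating leads to an $(\LL-L^*)$-instance with the same optimum.

\subsubsection*{Exposed Values}

A value $a\in L$ is \emph{exposed in $L$} if some unary $h\in\cl$ is finite on $L$ and satisfies $h(a)<h(b)$ for all $b\in L\setminus\{a\}$. It is then exposed in every subset of $L$ that contains it. A family is \emph{exposed} if every value of every member is exposed in that member.

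\begin{lemma}\label{lem:unexposed}
In a pruned instance, a value of $L_u$ that is not exposed in $L_u$ is removable.
\end{lemma}
\begin{proof}
The function $d\mapsto\min\{F(x):x_u=d\}$ belongs to $\cl$ and is finite on $L_u$. So the value in question is not its unique minimizer.
\end{proof}

\begin{lemma}\label{lem:valued-swap}
If $\LL$ is exposed, then $\cl$ has the swap property on $\LL$.
\end{lemma}
\begin{proof}
Let $P,f,x,y$ be as in Definition~\ref{def:swap}. Let $S$ be the set of coordinates at which $\{x_i,y_i\}$ is a $P$-pair, and let $T$ be its complement. We prove
\begin{equation}\label{eq:swap}
f(x)+f(y)=f(x_S,y_T)+f(y_S,x_T)
\end{equation}
by induction on the Hamming distance of $x$ and $y$. We may assume that $x_i\neq y_i$ for some $i\in S$ and $x_j\neq y_j$ for some $j\in T$. Let $Z=\dom f\cap\prod_k\{x_k,y_k\}$.

Suppose that some $z\in Z$ has $z_S\notin\{x_S,y_S\}$. Induction for the pairs $z,x$ and $z,y$ shows that $(z_S,x_T)$ and $(z_S,y_T)$ lie in $\dom f$. Two more applications give
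\begin{align*}
f(x)+f(z_S,y_T)&=f(x_S,y_T)+f(z_S,x_T),\\
f(y)+f(z_S,x_T)&=f(y_S,x_T)+f(z_S,y_T).
\end{align*}
Their sum yields~\eqref{eq:swap}. The case $z_T\notin\{x_T,y_T\}$ is symmetric.

Otherwise, $Z$ contains only tuples among the four in~\eqref{eq:swap}. Suppose that the two sides differ. Interchanging the roles of the two pairs of tuples if necessary, we may assume that the left side is smaller. Then there are rationals $\lambda,\mu$ with
\[
\lambda+\mu=f(x)-f(y),\qquad\lambda>f(x)-f(y_S,x_T),\qquad\mu>f(x)-f(x_S,y_T).
\]
Both values of each pair in $\LL$ are exposed in that pair. So we can add unary functions from $\cl$ that charge $\lambda$ more for $y_i$ than for $x_i$, and $\mu$ more for $y_j$ than for $x_j$. We also restrict each coordinate $k$ to $\{x_k,y_k\}$. The minimizers of the resulting function are exactly $x$ and $y$, so $\{x,y\}$ is closed under $\Ops$. Hence every operation of $\Ops$ acts on $\{x_j,y_j\}$ as it does on $\{x_i,y_i\}$. This makes $\{x_j,y_j\}$ a $P$-pair, contradicting $j\in T$.
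\end{proof}

\subsubsection*{The Matrix of an Exchange}

Up to and including Lemma~\ref{lem:unbalanced}, we fix the following setting. The family $\LL$ is exposed, and $(\omega_1,\dots,\omega_n)$ is an exchange for $\cl$ on $\LL$. It is active on a maximal member $L^*$, as witnessed by $b_1,\dots,b_n$. We are given a pruned $\LL$-instance and a variable $u$ with $L_u=L^*$. Put
\[
Q_{ji}=\Pr_{t\sim\omega_j}\bigl[t(b_1,\dots,b_n)=b_i\bigr],\qquad
\delta_i=\sum_jQ_{ji}-1,\qquad
\RR^j=\{x\in\RR:x_u=b_j\}.
\]
The matrix $Q$ is stochastic and is not the identity, and every $\RR^j$ is nonempty. We write $j\to i$ if $j\neq i$ and $Q_{ji}>0$. A set $Z\subseteq[n]$ is \emph{closed} if no arc leaves it. For a closed set,
\begin{equation}\label{eq:closed}
\sum_{i\in Z}\delta_i=\sum_{j\notin Z,\ i\in Z}Q_{ji}\geq0.
\end{equation}
The exchange is \emph{balanced} if all $\delta_i$ are zero.

\subsubsection*{Balanced Exchanges}

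If the exchange is balanced, then~\eqref{eq:closed} shows that no arc enters a closed set. So there are no arcs between different strongly connected components. Renumber so that $1$ and $2$ lie in the same component $K$. Put $L^j_v=\pr_v\RR^j$ and
\[
W=\bigl\{v\in V: L^k_v\cap L^l_v=\emptyset\text{ for all distinct }k,l\text{ with }\{k,l\}\neq\{1,2\}\bigr\}.
\]
Note that $u\in W$. A single variable outside $W$ has no influence on the choice between $b_1$ and $b_2$:

\begin{lemma}\label{lem:binary}
Suppose that the exchange is balanced and $v\notin W$. Let $G\in\cl$ be binary with $\dom G=\{(x_u,x_v):x\in\RR\}$. Then $L^1_v=L^2_v$, and $G(b_1,d)-G(b_2,d)$ is the same for all $d\in L^1_v$.
\end{lemma}
\begin{proof}
Put $\Delta(j,d)=G(b_j,d)-\sum_iQ_{ji}G(b_i,d)$, omitting terms with $Q_{ji}=0$. Suppose that $d_j\in L^j_v$ for all $j$, and that two of the $d_j$ are equal. Apply the exchange to the tuples $(b_j,d_j)$. By (E1) and (E2),
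\begin{equation}\label{eq:binary}
d_j\in L^i_v\text{ whenever }j\to i,\qquad\text{and}\qquad\sum_j\Delta(j,d_j)\geq0.
\end{equation}

Since $v\notin W$, there is a value $e$ such that $Z=\{j:e\in L^j_v\}$ has at least two elements and is not $\{1,2\}$. Taking $d_j=e$ for $j\in Z$ in~\eqref{eq:binary} shows that $Z$ is a union of components. The other $d_j$ can be chosen freely, so $L^j_v$ is constant on each component outside $Z$. We can therefore choose values $e_j\in L^j_v$ that are constant on each component and equal to $e$ on $Z$. As $Q$ is doubly stochastic on each component, $\Delta(j,e_j)$ sums to zero over each component.

Let $j\in K$. Then $Z\setminus\{j\}$ has at least two elements: either $Z$ is disjoint from $K$, or it properly contains $\{1,2\}$. So we may use~\eqref{eq:binary} for $(e_1,\dots,e_n)$ with $e_j$ replaced by any $d\in L^j_v$. This shows that the sets $L^j_v$ with $j\in K$ are equal, and that $\Delta(j,d)\geq\Delta(j,e_1)$.

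For fixed $d$, both sides of the last inequality sum to zero over $j\in K$. So equality holds for all $j\in K$. This means that $\theta_j=G(b_j,d)-G(b_j,e_1)$ satisfies $\theta_j=\sum_iQ_{ji}\theta_i$ on $K$. The indices maximizing $\theta$ form a closed set, so $\theta$ is constant on $K$. The equality $\theta_1=\theta_2$ is the claim.
\end{proof}

\begin{lemma}\label{lem:balanced}
If the exchange is balanced, then a removable value of $L_u$ can be found in polynomial time, using feasibility tests and the solutions of two valued $(\LL-L^*)$-instances.
\end{lemma}
\begin{proof}
For $F'\in\cl$ with $\dom F'=\RR$, define its \emph{gap} as $\min_{\RR^1}F'-\min_{\RR^2}F'$. Let $v\notin W$, and let $h\in\cl$ be unary and finite on $L_v$. Then $F'$ and $F'+h(x_v)$ have the same gap. Indeed, let $G$ arise from $F'$ by minimizing over all variables except $u$ and $v$. Both gaps equal the constant difference given by Lemma~\ref{lem:binary}.

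Fix $y\in\RR^1$. For each $v\notin W$, let $h_v$ expose $y_v$ in $L_v$, shifted so that $h_v(y_v)=0$. Adding these functions one at a time, we see that
\[
F_M(x)=F(x)+M\sum_{v\notin W}h_v(x_v)
\]
has the same gap as $F$ for every rational $M>0$. For $j=1,2$, let $m_j$ be the minimum of $F$ over the members of $\RR^j$ that agree with $y$ outside $W$. As $M$ grows, $\min_{\RR^j}F_M$ tends to $m_j$. Since $m_1$ is finite, so is $m_2$, and the gap of $F$ is $m_1-m_2$. Hence $b_1$ is removable if $m_1\geq m_2$, and $b_2$ is removable otherwise.

Feasibility tests give $y$, the sets $L^j_v$, and $W$. To compute $m_j$, restrict each $v\notin W$ to $\{y_v\}$ and each $v\in W$ to $L^j_v$. For $v\in W$, the set $L^j_v$ is disjoint from the nonempty set $L^3_v$, so it is a proper subset of $L_v$. Thus we obtain an $(\LL-L^*)$-instance.
\end{proof}

\subsubsection*{Unbalanced Exchanges}

Now assume that the exchange is not balanced. Let $\Lambda=\{j:\delta_j<0\}$. As $\sum_i\delta_i=0$, this set is nonempty. In fact,
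\[
|\Lambda|\geq2.
\]
Indeed, (E2) gives $\sum_i\delta_ih(b_i)\leq0$ for every unary $h\in\cl$ that is finite on $L^*$. If $\Lambda=\{j\}$, then $h(b_j)$ is at least a weighted average of the other $h(b_i)$. So $b_j$ would not be exposed.

A \emph{frame} is a tuple $\bar x=(x^1,\dots,x^n)$ with $x^j\in\RR^j$ for all $j$. Let $A(\bar x)$ be the set of variables at which its members are pairwise distinct. It contains $u$. A set $A$ is \emph{minimal} if it is inclusion-minimal among the sets $A(\bar x)$.

Fix a minimal set $A$. An \emph{$A$-frame} is a frame with $A(\bar x)\subseteq A$, and hence with $A(\bar x)=A$. We split an assignment $x$ into its \emph{inner part} $x_A$ and its \emph{outer part} $x_O$, where $O=V\setminus A$. Any frame in which two members have the same outer part is an $A$-frame.

\begin{lemma}\label{lem:frames}
Let $A$ be minimal and let $\bar x$ be an $A$-frame.
\begin{enumerate}
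\item[(1)] If $t$ is in the support of $\omega_j$ and $t(b_1,\dots,b_n)=b_i$, then $t(\bar x)=(x^i_A,x^j_O)$. In particular, this assignment lies in $\RR^i$.
\item[(2)] If $j$ has an outgoing arc and $y\in\RR^j$, then there is an $A$-frame whose $j$th member is $y$ and whose other members have the same inner parts as in $\bar x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $y=t(\bar x)$. By (E2) and (E1), $y\in\RR^i$ and $y_O=x^j_O$. Replacing $x^i$ by $y$ gives an $A$-frame: if $i=j$, the outer parts are unchanged, and otherwise two of them coincide. By minimality, $y_v\neq x^k_v$ for all $v\in A$ and $k\neq i$. Since $t$ is conservative, $y_v=x^i_v$.

(2) Given an $A$-frame and an arc $k\to i$, part (1) lets us copy the outer part of member $k$ to member $i$. The result is an $A$-frame with the same inner parts. It suffices to make two members other than the $j$th share their outer part, because the $j$th member can then be replaced by $y$. This is possible if some arc avoids $j$, or if there is a path $k\to j\to i$ with $k\neq i$.

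Suppose that every arc is incident with $j$. Each $k\in\Lambda$ has an outgoing arc, since $Q_{kk}\leq1+\delta_k<1$. So $k\to j$ for every $k\in\Lambda\setminus\{j\}$. Fix such a $k$, which exists as $|\Lambda|\geq2$. If $j$ has an out-neighbor other than $k$, we are done. Otherwise $j\to k$, and $\{j,k\}$ is closed. By~\eqref{eq:closed}, $j\notin\Lambda$. Hence there is $k'\in\Lambda\setminus\{j,k\}$, and $k'\to j\to k$ is the required path.
\end{proof}

One application of the exchange may move a value indexed by $\Lambda$ to another such value. We therefore iterate it, following a stopped random walk. Write $\delta^+=\max(\delta,0)$ and $\delta^-=\max(-\delta,0)$, and let $N$ be the set of indices reachable from $\Lambda$, including $\Lambda$ itself. At state $k$, the walk stops with probability $\delta_k^+/(1+\delta_k^+)$. Otherwise it takes a \emph{step}, moving to $i$ with probability $Q_{ki}$, where $i=k$ is allowed.

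\begin{lemma}\label{lem:walk}
No arc joins $N$ and its complement, $\delta$ vanishes outside $N$, and $|N|>|\Lambda|$. A walk started in $N$ stops almost surely, at a state outside $\Lambda$. For $j\in\Lambda$, let $\nu_{jk}$ be $|\delta_j|$ times the expected number of steps taken from $k$ by the walk started at $j$. Then $\sum_{j\in\Lambda}\nu_{jk}=1$ for every $k\in N$.
\end{lemma}
\begin{proof}
The set $N$ is closed, $\delta$ is nonnegative outside it, and $\sum_i\delta_i=0$. By~\eqref{eq:closed}, no arc enters $N$ and $\delta$ vanishes outside $N$. So $N$ contains an index with $\delta_i>0$, and $|N|>|\Lambda|$.

Let $Z\subseteq N$ be nonempty and closed. It meets $\Lambda$ or is entered by an arc. In both cases, \eqref{eq:closed} gives an $i\in Z$ with $\delta_i>0$. So from each state of $N$ the walk can reach a state at which it may stop. It therefore stops almost surely, and it stops only where $\delta>0$.

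Put $\nu_k=\sum_{j\in\Lambda}\nu_{jk}$. Counting the weighted expected visits to $k$ in two ways gives
\[
(1+\delta_k^+)\,\nu_k=\delta_k^-+\sum_{l\in N}\nu_lQ_{lk}\qquad(k\in N).
\]
Because the walk stops almost surely from every state of $N$, this linear system has a unique solution. The all-ones vector solves it, since $\sum_{l\in N}Q_{lk}=1+\delta_k$.
\end{proof}

\begin{lemma}\label{lem:unbalanced}
If the exchange is not balanced, then a removable value of $L_u$ can be found in polynomial time using feasibility tests.
\end{lemma}
\begin{proof}
\emph{Finding a minimal set.}
Fix an arc $j\to i$ and some $x\in\RR^j$. By greedy feasibility tests, find $x'\in\RR^i$ that agrees with $x$ on an inclusion-maximal set of variables. Let $A$ be the set on which they differ. Complete $x$ and $x'$ to a frame $\bar z$, so that $A(\bar z)\subseteq A$. Let $A'\subseteq A(\bar z)$ be minimal. Lemma~\ref{lem:frames}, applied to $A'$, gives a member of $\RR^i$ that agrees with $x$ outside $A'$. By the choice of $x'$, we have $A'=A$. So $A$ is minimal and $\bar z$ is an $A$-frame.

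\medskip\noindent\emph{The deletion rule.}
For $j\in\Lambda$, let $p_{ji}$ be the probability that the walk started at $j$ stops at $i$. Let $f$ be the weighted cost of one constraint, viewed as a function of the whole assignment. We claim the following for every choice of assignments $x^j\in\RR^j$, one for each $j\in\Lambda$. The assignment $(z^i_A,x^j_O)$ lies in $\RR^i$ whenever $p_{ji}>0$, and
\begin{equation}\label{eq:local}
\sum_{j\in\Lambda}|\delta_j|\Bigl(f(x^j)-\sum_{i:\,p_{ji}>0}p_{ji}\,f(z^i_A,x^j_O)\Bigr)\geq0.
\end{equation}

Assume this claim for now. Let $m_j(f)$ be the minimum of the $j$th bracket over $x^j\in\RR^j$. The bracket depends only on the values of $x^j$ on the scope of the constraint, so constantly many feasibility tests determine $m_j(f)$. The assignments $x^j$ can be chosen independently, so $\sum_j|\delta_j|\,m_j(f)\geq0$. Summing over all constraints, we find a $j\in\Lambda$ with $\sum_fm_j(f)\geq0$. For this $j$ and every $x\in\RR^j$,
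\[
F(x)\geq\sum_{i:\,p_{ji}>0}p_{ji}\,F(z^i_A,x_O).
\]
None of the assignments on the right uses $b_j$ at $u$. Hence $b_j$ is removable.

\medskip\noindent\emph{Proof of the claim.}
Put $w^j=x^j_A$ for $j\in\Lambda$, and $w^i=z^i_A$ for $i\notin\Lambda$. Starting from $\bar z$ and applying Lemma~\ref{lem:frames}(2) once for each $j\in\Lambda$, we obtain an $A$-frame with inner parts $w^1,\dots,w^n$.

Call an assignment $y$ to $O$ \emph{valid for $k$} if $(w^k,y)\in\RR^k$. Every index has a valid assignment. If $y$ is valid for $k$ and $k\to i$, then $y$ is valid for $i$, by parts (2) and (1) of Lemma~\ref{lem:frames}. In particular, $x^j_O$ is valid for every index reachable from $j$. This proves the first part of the claim.

For $y$ valid for $k$, put $\Delta(k,y)=f(w^k,y)-\sum_iQ_{ki}f(w^i,y)$, again omitting terms with $Q_{ki}=0$. Suppose that $y^k$ is valid for $k$ for each $k\in[n]$, and that two of the $y^k$ are equal. Then the assignments $(w^k,y^k)$ form an $A$-frame. By (E2) and Lemma~\ref{lem:frames}(1),
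\begin{equation}\label{eq:step}
\sum_{k=1}^n\Delta(k,y^k)\geq0.
\end{equation}

Follow the quantity $f(w^k,x^j_O)$ as $k$ performs the walk started at $j$. A step from $k$ decreases it by $\Delta(k,x^j_O)$ in expectation. So the left side of~\eqref{eq:local} equals
\[
\sum_{k\in N}\ \sum_{j\in\Lambda:\,\nu_{jk}>0}\nu_{jk}\,\Delta(k,x^j_O).
\]
By Lemma~\ref{lem:walk}, each inner sum is a convex combination. It is therefore at least $\Delta(k,y^k)$ for some $y^k\in\{x^j_O:j\in\Lambda\}$ that is valid for $k$. Since $|N|>|\Lambda|$, two of these $y^k$ are equal.

Outside $N$, the matrix $Q$ is doubly stochastic, so no arc joins two of its strongly connected components there. On each of these components, choose one common valid assignment $y^k$. Then $\sum_{k\notin N}\Delta(k,y^k)=0$. Now~\eqref{eq:step} gives $\sum_{k\in N}\Delta(k,y^k)\geq0$, which proves~\eqref{eq:local}.
\end{proof}

\subsubsection*{The Reduction}

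\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We show by induction on $|\LL|$ that valued $\LL$-instances are reducible. If $\LL$ is not exposed, then some maximal member $L^*$ has a value that is not exposed in it. Lemma~\ref{lem:unexposed} then lets us pass to $\LL-L^*$.

If $\LL$ is exposed, Lemmas~\ref{lem:valued-swap} and~\ref{lem:cases} give four cases. Case (a) is one oracle call, and case (b) is Lemma~\ref{lem:tractable}. In case (d), Lemma~\ref{lem:balanced} or Lemma~\ref{lem:unbalanced} lets us pass to $\LL-L^*$.

In case (c), let $V_1$ be the set of variables with lists in $\LL_1$, and let $V_2=V\setminus V_1$. Find a feasible assignment $y$. By induction, find an optimal assignment $x^1$ subject to agreeing with $y$ on $V_2$, and an optimal assignment $x^2$ subject to agreeing with $y$ on $V_1$. For these two calls we add all singletons of $\LL$ to $\LL_1$ and $\LL_2$. If this turned one of them into $\LL$, the other would have no pair; this does not happen, because the proof of Lemma~\ref{lem:cases} needs case (c) only when $\LL$ has pairs of both colors. By the swap property, every feasible $x$ satisfies
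\[
F(x)+F(y)=F(x_{V_1},y_{V_2})+F(y_{V_1},x_{V_2})\geq F(x^1)+F(x^2)=F(x^1_{V_1},x^2_{V_2})+F(y).
\]
Hence $(x^1_{V_1},x^2_{V_2})$ is optimal.

This induction and the one in Theorem~\ref{thm:crisp} each have depth at most $2^{|D|}$, and each step makes polynomially many calls. So the total running time is polynomial. Every call arises by restricting lists, dropping or projecting constraints, or replacing functions by their feasible sets. None of these adds an edge to the primal graph. Finally, the lists in oracle calls are projective, so they have at most $c_\Gamma$ values.
\end{proof}

\subsection{The Lower Bound}

The lower bound follows the route of~\cite{GMOPRZ26}. It does not need lists.

\begin{lemma}\label{lem:lower}
Theorem~\ref{thm:main}(2) holds for every language $\Gamma$ with $c_\Gamma\geq2$.
\end{lemma}
\begin{proof}
We first note that finitely many functions from $\cl$ can be added to $\Gamma$ at the cost of a polynomial-time reduction that increases the width of a tree or path decomposition by a constant. It suffices to undo the operations of Definition~\ref{def:closure} one at a time.

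A function defined by a sum, a minimization, or a shift is replaced by its gadget. The new variables are placed in a fresh copy of a bag containing the scope. A relation $\dom f$ is replaced by $f$ with a very small weight, and a relation $\argmin f$ is replaced by $f$ with a very large weight. Weights of polynomial bit length ensure that, if the old instance is feasible, every optimal assignment of the new instance is feasible and optimal for the old one. Equality constraints are removed by identifying variables. This contracts edges and does not increase the width.

Now let $S$ be a set of size $c_\Gamma$ such that $\cl$ contains all nonempty relations on $S$. If $c_\Gamma=2$, these relations encode \textsc{3-Sat} with the same primal graph, so the hypotheses apply directly. If $c_\Gamma\geq3$, the disequality relation on $S$ encodes $c_\Gamma$-\textsc{Coloring}. Lampis showed that, for $q\geq3$ and $\eps>0$, $q$-\textsc{Coloring} has no algorithm with base $q-\eps$ for treewidth under tw-SETH~\cite{LamTW}, and none for pathwidth under pw-SETH~\cite{LamPW}.
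\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the reduction of Theorem~\ref{thm:reduction}. The decomposition $\mathcal T$ restricts to a decomposition of the primal graph of every query. Each bag has at most $(c_\Gamma)^{\tw+1}$ list-respecting assignments, so standard dynamic programming answers each query within the stated time. This proves (1), and Lemma~\ref{lem:lower} proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:soft}]
Every nonempty unary relation is the set of minimizers of a soft list. So adding all hard lists to $\Gamma$ changes neither $\cl$ nor $c_\Gamma$. The algorithm for the larger language solves $\vcsp$, and Lemma~\ref{lem:lower} applies to $\Gamma$ itself.
\end{proof}

\section{AI Usage}

This article, including its proofs, was produced by an AI system (Claude). It has not been checked by a human referee.

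\end{document}
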